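\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness across a row of small disks]{Loss of uniqueness for 2D incompressible ideal flow across a row of small disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planar ideal flow around many small disks with circulation is described, in the limit, by a modified Euler system: the vorticity $\om$ is transported by a velocity whose curl is $\om+\mu$, where $\mu$ is a time-independent measure. Lacave, Lopes Filho and Nussenzveig Lopes derived this system and asked whether its solutions are unique, in particular when the disks are placed along a curve.

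We prove that uniqueness fails for every measure $\mu$ which contains a piece of smooth vortex sheet. There is a H\"older continuous initial vorticity, compactly supported away from $\mu$, which reaches the sheet in finite time and then has two different bounded, Lagrangian continuations. No external force is used. Both continuations, and a continuum of others, are limits of smooth Euler flows outside small disks. Hence the homogenization limit does not select a solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the motion of a planar ideal fluid through a row of very small disks, each of which carries some circulation. Kelvin's theorem prevents these circulations from changing. When the disks shrink and their number grows, they leave behind a vortex sheet which is frozen in place and which the fluid can cross. We show that the resulting model does not determine the motion, even if the sheet is analytic and the vorticity of the fluid is H\"older continuous.

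More precisely, consider the Euler equations outside disks with centers $z_i^k$, radius $\varepsilon_k$ and circulations $\gamma_i^k$, and suppose that $\sum_i\gamma_i^k\delta_{z_i^k}$ converges weak-$*$ to a compactly supported finite measure $\mu$. Lacave, Lopes Filho and Nussenzveig Lopes \cite{LLL} proved that, if the radii are small enough, a subsequence of the flows converges to a weak solution of
\begin{equation}\label{system}
\left\lbrace\begin{aligned}
&\pd_t\om+u\cdot\na\om=0 &&\text{in }(0,\infty)\times\R^2,\\
&u=K*(\om+\mu) &&\text{in }[0,\infty)\times\R^2,\\
&\om(0,\cdot)=\om_0 &&\text{in }\R^2,
\end{aligned}\right.
\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Here a \emph{weak solution} will always be a function $\om\in L^\infty(\R_+;L^1\cap L^\infty(\R^2))$ which satisfies \eqref{system} in the sense of distributions. By \cite[Theorem 1.1]{LLL}, one exists for every $\om_0\in L^\infty_c(\R^2)$.

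Two questions are left open in \cite{LLL}. Can vorticity which is initially away from $\supp\mu$ reach this set in finite time? Are weak solutions unique? Uniqueness is obtained there up to the first collision, and the authors single out the case which motivated their work, where $\mu$ is carried by a curve \cite[Sections 5.2 and 5.3]{LLL}.

We say that $\mu$ \emph{contains a sheet} if, in some open set $U$, it equals $g\,\mathcal H^1|_\Gamma$, where $\Gamma$ is a non-empty smooth curve, closed in $U$, and $g$ is smooth and does not vanish. Nothing is assumed outside $U$. Arc length on a circle or on a segment is an example. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be a compactly supported finite measure which contains a sheet, and let $\alpha=10^{-3}$. There exist $\om_0\in C^\alpha_c(\R^2\setminus\supp\mu)$, a time $T>0$ and two weak solutions $\om$, $\tilde\om$ of \eqref{system} such that:
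\begin{itemize}
\item[(a)] $\om=\tilde\om$ on $[0,T]$; the support of $\om(t)$ is disjoint from $\supp\mu$ for $t<T$, and meets it at exactly one point for $t=T$;
\item[(b)] $\om(t)\ne\tilde\om(t)$ along a sequence of times decreasing to $T$;
\item[(c)] on $[0,2T]$, each solution is transported by an area-preserving flow, and each particle which carries vorticity crosses the sheet finitely many times, always transversally.
\end{itemize}
\end{theorem}

Thus both questions are answered for every sheet, and the local uniqueness of \cite{LLL} cannot be extended beyond the collision by any positive time. One may still hope that the flows around the disks, which are smooth and unique, choose one continuation. They do not.

\begin{theorem}\label{disks}
Let $\mu$, $\om$, $\tilde\om$ and $T$ be given by Theorem~\ref{main}, and take $\om_*=\om(T)$ as initial vorticity. There are disks and circulations, with $\varepsilon_k\to0$ and $\sum_i\gamma_i^k\delta_{z_i^k}\rightharpoonup\mu$, for which the following holds on the time interval $[0,T]$. Each of $\om(T+\cdot)$ and $\tilde\om(T+\cdot)$ is the limit of smooth Euler flows outside these disks, whose initial vorticities are uniformly bounded, have a common compact support and converge weak-$*$ to $\om_*$. A continuum of distinct solutions of \eqref{system} arise in this way along subsequences.
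\end{theorem}

By alternating between the two approximating sequences, we see that the extraction of a subsequence in \cite[Theorem 1.1]{LLL} cannot be avoided.

For $\mu=0$, uniqueness is the theorem of Yudovich \cite{Yud}. The case of one Dirac mass was studied by Marchioro \cite{Mar}, and was derived from a shrinking obstacle by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL}. For point vortices, Lacave and Miot \cite{LM} proved uniqueness when the vorticity is constant near the vortices, and Meyer \cite{Mey} has recently treated a class of non-constant vorticities for the vortex-wave system. For an impermeable curve, Lacave \cite{Lac} obtained uniqueness under a sign condition. The transition between permeable and impermeable rows of obstacles, without circulation, is studied in \cite{BLM,LMas}.

On the negative side, Vishik \cite{Vis} proved non-uniqueness for the forced Euler equations with unbounded vorticity, and unforced examples have been announced in \cite{Cho,Coi,HQSZ}. In these works the transported vorticity is unbounded. Here it is bounded, and the velocity $K*\mu$ is bounded and piecewise smooth in the region occupied by the vorticity.

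Let us describe the mechanism. The tangential velocity jumps across the sheet. If two particles cross it with a small normal speed $\nu$, a difference $h$ in their heights becomes a horizontal separation of order $h/\nu$. A weak periodic row of vortices which travels with the particles, which we call a \emph{grating}, turns this separation back into a difference of heights. At scale $L$ we arrange that $\nu\approx L^{3/2}$, that the grating has strength $L^{1/3}$, and that each flight between two crossings lasts a time of order $L$. Every crossing then multiplies the separation by $L^{-1/6}$. The particles which meet all the gratings with the right phase fill a fixed fraction of their initial box, so the amplification does not cost area. We put a little vorticity on these particles and call it a \emph{probe}. After $58$ crossings, the displacement of the probe at scale $L^2$ induces a velocity large enough to displace the probe at scale $L$. This produces a cascade which starts from scale zero at the time of the collision.

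Some of these ideas have ancestors. The alternation of shears and periodic kicks is that of the standard map \cite{Chi}. Fine vorticity which senses a perturbation, and reveals it after being unmixed, is familiar from the Orr mechanism and echo chains \cite{BM,DM}. A transfer from infinitely small scales was used to prove non-uniqueness for the Navier-Stokes equations in \cite{CP}. The main difficulty here is that the solution itself must produce the small normal speed and the gratings, and that the position of the probes depends very sensitively on the solution. We therefore construct the initial vorticity and the two solutions together, by Schauder's theorem.

There are five more sections. Section~\ref{sec:prelim} collects facts about trajectories and the Biot-Savart law, and introduces a model flow. In Section~\ref{sec:given} we study the particles of two prescribed velocities. In Section~\ref{sec:fixed} we make these velocities self-consistent and prove Theorem~\ref{main}. Theorem~\ref{disks} is proved in Section~\ref{sec:disks}, and Section~\ref{sec:final} contains some comments.

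\medskip
{\it Notation:} $(a_1,a_2)^\perp=(-a_2,a_1)$, the canonical basis is $e_1,e_2$, and $\varpi(s)=s\log(e+1/s)$. We write $A\asymp A'$ when $cA'\le A\le CA'$ with positive constants; in particular $A$ has the sign of $A'$. For small $L>0$ we often use
\begin{equation}\label{loglip}
\varpi(s)\le C|\log L|\,s+L^{20}\qquad(s\ge0).
\end{equation}

\section{Preliminaries about trajectories and the Biot-Savart law}\label{sec:prelim}

\subsection{The field of the sheet}\

Let $b=K*\mu$. The system is invariant under rigid motions, under reflections combined with a change of sign of $(\om,\mu)$, and under $(\om,\mu)\mapsto(c\,\om(ct,\cdot),c\mu)$ for $c>0$. We may thus assume that $0\in\Gamma$, that $g(0)=-2$, and that in a disk $B\Subset U$, centered at $0$ and of radius at most $1/4$,
\[
\Gamma=\{y=0\},\qquad y(x):=x_2-\gamma(x_1),\qquad \gamma(0)=\gamma'(0)=0 .
\]
By the classical jump relations, there are smooth fields $b^\pm$ on $\overline B$ such that $b=b^\pm$ where $\pm y>0$, $(b^+-b^-)\cdot\na y=0$ on $\Gamma$, and $b^+(0)-b^-(0)=2e_1$. Define $v^*\in\R^2$ by
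\[
b^\pm(0)+v^*=\pm e_1 .
\]
The function $w_b=(b+v^*)\cdot\na y$ is Lipschitz, smooth on each side of $\Gamma$, and vanishes at $0$. In the coordinates $(x_1,y)$ it satisfies $\pd_{x_1}w_b=\beta+O(|x|)$ for some $\beta\in\R$.

Throughout the construction, the collision takes place at time $0$ and we work on $[-T,T]$.

\subsection{Trajectories}\

Let $v$ be a continuous divergence-free field on $[-T,T]\times\overline B$, with modulus of continuity $C\varpi$ in space. We put $u=b+v$ and $u^\pm=b^\pm+v$, and we introduce the normal velocity
\begin{equation}\label{defw}
w=u\cdot\na y=w_b+(v_2-v_2^*)-\gamma'(x_1)(v_1-v_1^*).
\end{equation}
It has modulus $C\varpi$ across $\Gamma$. We assume that $T\sup|u^\pm|$ is less than a quarter of the radius of $B$.

Following Filippov \cite{Fil}, a \emph{trajectory} is a Lipschitz curve $X$ such that, for almost every $t$, $\dot X=u(t,X)$ if $X\notin\Gamma$, and $\dot X$ lies on the segment joining $u^-(t,X)$ and $u^+(t,X)$ if $X\in\Gamma$. Then $\frac{d}{dt}y(X)=w(t,X)$ for all $t$. The trajectory is \emph{regular} if $w(t,X)\ne0$ whenever $X\in\Gamma$.

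\begin{lemma}\label{lem:traj}
Every $a\in\frac12B$ is the position at time $0$ of a trajectory. A regular trajectory $X(\cdot,a)$ is the only trajectory through any of its space-time points. It is the uniform limit of the trajectories associated with $(a^i,v^i)$, if $a^i\to a$ and $v^i\to v$ uniformly. On a compact set of such points $a$, the map $X(t,\cdot)$ is injective and preserves area.
\end{lemma}

\begin{proof}
Mollify $u$ in space, and let $X^\epsilon$ be the corresponding area-preserving flows. Their curves have uniformly convergent subsequences. The limits are trajectories, because the set of allowed velocities is convex and upper semicontinuous. The same is true for limits of trajectories of $v^i$.

Away from $\Gamma$, uniqueness is Osgood's theorem. At a point of $\Gamma$ where $w\neq0$, all trajectories enter the same side, and Osgood's theorem applies to $u^+$ or $u^-$. This proves uniqueness in both time directions, hence injectivity and the convergence statement.

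If $E$ is compact and $f\ge0$ is continuous, then $\int_Ef(X(t,a))\,da=\lim\int_Ef(X^\epsilon(t,a))\,da\le\int f$. Hence $|E|\le|X(t,E)|$. Starting the mollified flows at time $t$ gives the reverse inequality.
\end{proof}

\subsection{The Biot-Savart kernel}\

We use the standard estimates (see for instance \cite{MP})
\begin{gather}
\|K*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2},\qquad
|K(z)-K(z')|=\frac{|z-z'|}{2\pi|z||z'|},\label{K1}\\
\int_B|K(x-z)-K(x-z')|\,dx\le C\varpi(|z-z'|)\qquad(z,z'\in B).\label{K2}
\end{gather}
Next, let $\pi$ be a positive measure, and let $\Xi,\Xi'$ be maps into the unit disk which both push $\pi$ forward to densities bounded by $A$. If $|\Xi-\Xi'|\le D$, then
\begin{equation}\label{K3}
\int|K(x-\Xi)-K(x-\Xi')|\,d\pi\le CA\varpi(D)\qquad(x\in B).
\end{equation}
Indeed, where $|x-\Xi|\le2D$ the two terms contribute at most $CAD$ each, and elsewhere the integrand is at most $CD|x-\Xi|^{-2}$.

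\subsection{A model flow}\

Near the origin, the fluid moves with velocity close to $\pm e_1$ on the two sides of the sheet. The vorticity on these two sides therefore induces, to leading order, a normal velocity of the form
\[
W(t,s)=F(s-t)+G(s+t)
\]
at the point $se_1$. We now choose $F$ and $G$. Set
\[
m=58,\qquad \xi_*=2m+2,\qquad \Lambda=5m.
\]
For $s\le0$, let $F(s)=G(s)=-|s|^{3/2}$. On $[1,\Lambda]$ the two functions are piecewise affine:
\begin{itemize}
\item $G$ takes the values $1,\ m+1,\ 1,\ \Lambda^{3/2}$ at the points $1,\ \xi_*,\ 4m+2,\ \Lambda$;
\item $F$ takes the values $1,\ H,\ -1,\ -(m+1),\ \Lambda^{3/2}$ at the points $1,\ \frac32,\ 2,\ \xi_*,\ \Lambda$, where $H$ is so large that $\int_1^sF>0$ on $(1,\Lambda]$.
\end{itemize}
We extend them to $(0,\infty)$ by requiring $W(\Lambda t,\Lambda s)=\Lambda^{3/2}W(t,s)$, that is, $F(\Lambda s)=\Lambda^{3/2}F(s)$ and $G(\Lambda s)=\Lambda^{3/2}G(s)$. Then $\int_0^sF$ and $\int_0^sG$ are positive for $s\ne0$. By scaling,
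\begin{equation}\label{outflow}
|\pd_sW|\le C_W(|t|+|s|)^{1/2},\qquad
E_\pm(t):=\pm\int_0^tW(t',\pm t')\,dt'\ge c_W|t|^{5/2}\quad(t\in\R).
\end{equation}
The second inequality says that the particles issued from the origin are driven away from the sheet, in both time directions.

Consider the model system $\dot\xi=\sgn\zeta$, $\dot\zeta=W(t,\xi)$, and its solution $(\bar\xi,\bar\zeta)$ with initial value $(\xi_*,\frac12)$. We have $W(t,\xi)=\xi_*-\xi$ when $\xi-t\in[2,\xi_*]$ and $\xi+t\in[\xi_*,4m+2]$. Therefore, for $t\in[0,2m]$ with $|t-2k|\le1$,
\[
\bar\xi=s_k+(-1)^kt,\qquad \bar\zeta=(-1)^k\frac{1-(t-2k)^2}2,\qquad s_k:=\xi_*-2k(-1)^k.
\]
For $t\le0$ we have $\dot{\bar\zeta}=G(\xi_*+2t)-(m+1)\le0$, and for $t\ge2m$ we have $\dot{\bar\zeta}=G(2+2t)-1\ge0$. Hence $\bar\zeta\ge\frac12$ at all these times. The orbit crosses $\{\zeta=0\}$ exactly $m$ times, at the times $2k-1$, $1\le k\le m$, with unit speed. We call \emph{flight $k$} the part between the crossings $k$ and $k+1$. Flight $0$ precedes the first crossing, and flight $m$ follows the last one.

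\begin{lemma}\label{lem:robust}
For each $R\ge2m$ there is $\eta_1>0$ with the following property. Let $\xi$ be $2$-Lipschitz and $\zeta$ be $C^1$ on $[-R,R]$. Suppose that $|\xi(0)-\xi_*|$, $|\zeta(0)-\frac12|$ and $|\dot\zeta-W(t,\xi)|$ are at most $\eta_1$, and that $|\dot\xi-\sgn\zeta|\le\eta_1$ where $\zeta\neq0$. Then $|\xi-\bar\xi|\le10^{-2}$, and $\zeta$ has exactly $m$ zeros, the $k$-th one within $10^{-2}$ of $2k-1$. Moreover $\frac12\le|\dot\zeta|\le2$ within distance $\frac14$ of the times $2k-1$, and $|\zeta|\ge\frac18$ elsewhere.
\end{lemma}

\begin{proof}
As $\eta_1\to0$, such curves have subsequences converging in $C^0\times C^1$. A limit solves the equation for $\zeta$ everywhere, and the equation for $\xi$ where $\zeta\ne0$. Since the zeros of $\bar\zeta$ are simple, the limit is $(\bar\xi,\bar\zeta)$, as in Lemma~\ref{lem:traj}. The conclusions follow.
\end{proof}

We shall realize $W$ by vorticity placed at all the scales $\ell\in\Lambda^\Z$. For $f\in C^2_b(\R)$, put
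\[
\mathcal S[f](s)=\sum_{\ell\in\Lambda^\Z}\ell^{3/2}\Big(f\Big(\frac s\ell\Big)-f(0)-f'(0)\frac s\ell\Big).
\]
The terms are $O(\min(s^2\ell^{-1/2},|s|\ell^{1/2}))$, so $|\mathcal S[f](s)|\le C\|f\|_{C^2}|s|^{3/2}$.

\begin{lemma}\label{lem:runge}
For each $\eta>0$ there are $\Omega^\pm\in C_c^\infty(\{\pm a_2>0\})$ such that the functions $f^\pm(s)=\int K_2(se_1-a)\Omega^\pm(a)\,da$ satisfy
\[
|\mathcal S[f^+](s)-F(s)|+|\mathcal S[f^-](s)-G(s)|\le\tfrac\eta4|s|^{3/2}.
\]
\end{lemma}

\begin{proof}
We treat $F$. Up to an arbitrarily small multiple of $|s|^{3/2}$, we may replace it by a function $F^\sharp$ which has the same scaling and is smooth away from $0$. If $\varphi\in C_c^\infty(\R\setminus\{0\})$ and $\sum_\ell\varphi(s/\ell)=1$, then $F^\sharp=\mathcal S[\varphi F^\sharp]$. It remains to see that the functions $f^+$ are dense in $C^2_0(\R)$.

Let $\mathcal T$ be a continuous real linear form which annihilates them. Since $2\pi K_2(se_1-a)=\operatorname{Re}(s-z)^{-1}$ with $z=a_1+ia_2$, the function $z\mapsto\langle\mathcal T,(s-z)^{-1}\rangle$ is holomorphic in the upper half-plane and has zero real part. It tends to $0$ at $i\infty$, so it vanishes. Thus $\mathcal T$ annihilates all Poisson kernels, hence all Poisson integrals of test functions, and $\mathcal T=0$. The Hahn-Banach theorem concludes.
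\end{proof}

\section{Amplification for prescribed velocities}\label{sec:given}

The parameters are chosen in the following order. The numbers $R$ and $\eta$ depend only on $W$, and are fixed in Subsection~\ref{sec:itin}. Lemma~\ref{lem:runge} then gives $\Omega=\Omega^++\Omega^-$. The numbers $M_0,M,\ell_0,\ell_1$ are fixed in Subsection~\ref{sec:vort}. Finally we take $r_0$ small, then $T$ small, then $n_0$ large. Unless we say otherwise, constants and $o(1)$ terms may depend on the parameters which precede $r_0$, but not on $r_0$, $T$, $n_0$, $n$, or the velocities under consideration.

For $n\ge n_0$, let $L_n=\Lambda^{-2^n}$ and $T_n=2mL_n$, so that $L_{n+1}=L_n^2$. When $n$ is fixed we write $L=L_n$ and
\[
\kappa=L^{1/3},\qquad\lambda=L^{3/2},\qquad\delta=L^{13},\qquad d_k=L^{-(k+2)/6}\delta\quad(1\le k\le m).
\]
These are the strength and the length scale of the gratings, the size of the incoming perturbation, and the displacement during flight $k$. Note that $d_1=L^{-1/2}\delta$ and $d_m=L^3$. We introduce the sets
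\begin{align*}
P&=\{a\in\tfrac12B\setminus\{0\}:\ |y(a)|\ge|a|^2\},\\
Q_n&=\{a:\ |a_1/L-\xi_*|\le\eta,\ |y(a)/L^{5/2}-\tfrac12|\le\eta\},\\
Z_n&=\{(t,x):\ 0\le t\le T_n,\ L\le x_1-t\le(2m+3)L,\ |x_2|\le L^{7/4}\}.
\end{align*}
The $n$-th probe will start in $Q_n$ and travel in $Z_n$. All the vorticity outside the probes will start in $P$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-\frac1{100},\frac1{100}]$ and supported in $[-\frac1{50},\frac1{50}]$, and set
\[
S_n(t,s)=\sum_{k=1}^{m-1}\chi\Big(\frac{s-(-1)^kt}L-s_k\Big)\cos\frac{s-(-1)^kt}\lambda .
\]
Finally, let $\Theta_n(t)=d_k$ for $2(k-1)L<t\le2kL$, with $\Theta_n(0)=d_1$, and let
\[
q_n(t)=L^{15}+L^{9/2}\Theta_n(t),\qquad c_0=\tfrac12(2m+3)^{-2}.
\]

\begin{definition}\label{def:adm}
A divergence-free field $v$ on $[-T,T]\times\overline B$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $v(0,0)=v^*$, $|v|\le M_0$, and $|v(t,x)-v(t',x')|\le M\varpi(|t-t'|+|x-x'|)$;
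\item[(A2)] for $|t|+|s|\le r_0$,
\[|v_2(t,se_1)-v_2^*+\beta s-W(t,s)|\le\eta(|t|+|s|)^{3/2};\]
\item[(A3)] for $n\ge n_0$, $(t,x)\in Z_n$ and $|z|\le L^2$,
\[|v_2(t,x+ze_1)-v_2(t,x)+\beta z-\kappa S_n(t,x_1)z|\le L^{3/8}|z|+L^{20}.\]
\end{itemize}
The set $\mathcal C$ consists of the pairs $(v,\tilde v)$ of admissible fields which coincide for $t\le0$ and satisfy, for all $n\ge n_0$:
\begin{itemize}
\item[(B1)] $\|(\tilde v-v)(t)\|_{L^1(B)}\le L^{-1/8}q_n(t)$ for $0\le t\le T_n$;
\item[(B2)] $|\tilde v-v|\le L^{-1/8}\delta+L^{3/4}\Theta_n(t)$ in $Z_n$;
\item[(B3)] $|\tilde v-v-L^{15}(x_1-t)^{-2}e_2|\le c_0\delta$ in $Z_n\cap\{L^{3/2}\le t\le2L\}$.
\end{itemize}
\end{definition}

Condition (B3) forces $\tilde v\ne v$. The set $\mathcal C$ is convex, and it is compact for uniform convergence. It is also non-empty, provided that $M_0$ and $M$ exceed a constant which depends only on $W$, $v^*$ and $\beta$. To see this, take
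\[
v=v^*+\Big(W(t,x_1)-\beta x_1+\sum_nV_n(t,x_1)\Big)e_2,
\]
where $V_n$ is obtained from $\kappa\lambda S_n$ by replacing the cosine with a sine. Then $V_n=O(L^{11/6})$ vanishes for $|t|+|x_1|\le L$, and $\pd_1V_n=\kappa S_n+O(\kappa L^{1/2})$, which gives (A1)--(A3). Next, let $f$ be smooth, divergence free, compactly supported in $\{x_1>0\}$ and equal to $x_1^{-2}e_2$ near $[1,2m+3]\times\{0\}$. Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,\frac12]$ and $\varphi=1$ on $[1,\infty)$. We can take
\[
\tilde v=v+\sum_nL_n^{13}\,\varphi(t/L_n^{3/2})\,f\big((x-te_1)/L_n\big).
\]
Indeed, the terms with index smaller than $n$ vanish for $t\le T_n$, and those with larger index vanish in $Z_n$.

We record three consequences of admissibility. By (A1),
\begin{equation}\label{speed}
|u^\pm(t,x)\mp e_1|\le C\varpi(|t|+|x|).
\end{equation}
By \eqref{defw}, (A1) and (A2),
\begin{equation}\label{wmodel}
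|w(t,x)-W(t,x_1)|\le2\eta r^{3/2}\quad\text{if }|t|+|x_1|\le r\le r_0,\ |y(x)|\le r^{7/4}.
\end{equation}
Lastly, let $(t,x),(t,x')\in Z_n$, with $z=x_1'-x_1$, $|z|\le L^2$, and $h=y(x')-y(x)$. Then $x_2'-x_2=h+O(L|z|)$, and \eqref{defw}, \eqref{loglip}, (A1) and (A3) give
\begin{equation}\label{wdiff}
w(t,x')-w(t,x)=\kappa S_n(t,x_1)z+O\big(L^{3/8}|z|+|\log L|\,|h|+L^{20}\big).
\end{equation}

This section establishes three propositions. The first describes the itineraries of the particles.

\begin{proposition}\label{prop:itin}
Let $v$ be admissible. The trajectories starting in $P$ or in $Q_n$ are regular.
\begin{itemize}
\item[(i)] If $a\in P$, then $X(\cdot,a)$ never meets $\Gamma$, and $|y(X)|\ge c|t|^{5/2}$.
\item[(ii)] If $a\in Q_n$, then $\xi(t)=X_1(Lt,a)/L$ and $\zeta(t)=y(X(Lt,a))/L^{5/2}$ satisfy the conclusions of Lemma~\ref{lem:robust}. Moreover $(t,X)\in Z_n$ for $0\le t\le T_n$, and $y(X)\ge c|t|^{5/2}$ for $t\le0$ and for $t\ge T_n$.
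\end{itemize}
\end{proposition}

For $a\in Q_n$ and $1\le k\le m-1$, we define the phase
\[
\phi_k(a)=\frac{X_1(2kL,a)-(-1)^k2kL}{\lambda},
\]
and we say that $a$ is \emph{in phase on flight $k$} if $\cos\phi_k(a)\ge\frac34$. The second proposition is the amplification itself.

\begin{proposition}\label{prop:amp}
Let $(v,\tilde v)\in\mathcal C$, with flows $X$ and $\tilde X$. Let $1\le j\le m$, and let $a\in Q_n$ be in phase on the flights $1,\dots,j-1$. Let $X'$ be either $\tilde X(\cdot,a)$ or, if $a+L\delta e_2\in Q_n$, the curve $X(\cdot,a+L\delta e_2)$. Then $D=X'-X(\cdot,a)$ satisfies
\[
\sup_{[0,2jL]}|D|\le Cd_j,\qquad D_1(2jL)\asymp d_j,\qquad|D_2(2jL)|\le CLd_j .
\]
\end{proposition}

The third shows that many particles stay in phase. Let $0\le\psi_n\le1$ be a cut-off supported in $Q_n$, with $|\na\psi_n|\le CL^{-5/2}$, and equal to $1$ on the box obtained by replacing $\eta$ with $\eta/2$. Put
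\[
\theta_n(a)=\psi_n(a)\prod_{k=1}^{m-1}\big(4\cos\phi_k(a)-3\big)_+ .
\]

\begin{proposition}\label{prop:mass}
For $(v,\tilde v)\in\mathcal C$, we have $\int\theta_n\asymp L^{7/2}$ and $\|\theta_n\|_{C^{1/(8m)}}\le CL^{-1/2}$.
\end{proposition}

\subsection{The itineraries (proof of Proposition~\ref{prop:itin})}\label{sec:itin}\

If $a\in P$ and $|a|\ge r_0/6$, then (i) holds because $T$ is small. Assume from now on that $|a|\le r_0/6$, and put $r(t)=|t|+|a|$. By \eqref{speed} the speed is at most $2$, so $|t|+|X_1|\le3r$.

Consider times $t_0,t_1,t$ of the same sign, with $|t_0|\le|t_1|\le|t|$ and $|t_0|\le|a|$. Suppose that the particle is on the side $\pm$ between $t_0$ and $t$, and that $Y:=\pm y(X)\le r^2$ between $t_1$ and $t$. By \eqref{speed}, $|X_1\mp t|\le4|a|+o(r)$. Hence \eqref{outflow} and \eqref{wmodel} give, between $t_1$ and $t$,
\[
|\dot Y-\dot E_\pm|\le12\eta r^{3/2}+C_1|a|r^{1/2},
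\]
where $C_1$ depends only on $W$. We require $\eta\le c_W/200$. Integrating, and using Young's inequality, we find
\begin{equation}\label{barrier}
Y(t)\ge Y(t_1)+\tfrac12c_W|t|^{5/2}-C_2\,r(t_1)^{5/2},
\end{equation}
where $C_2$ again depends only on $W$.

Let $a\in P$ and $t_0=0$. Up to the first contact with $\Gamma$, either $Y(t)\ge r(t)^2$, or we can apply \eqref{barrier} with $t_1$ the last time at which $Y=r^2$. In the second case $Y(t)\ge\frac12r(t_1)^2+\frac12c_W|t|^{5/2}$. So there is no contact, and (i) follows.

Now fix $R\ge2m$ such that $c_WR^{5/2}\ge4C_2(5m)^{5/2}$. Let $\eta_1$ be given by Lemma~\ref{lem:robust}, and fix $\eta$ so small that, in addition, $2\eta(3R+3m)^{3/2}\le\eta_1$. Let $a\in Q_n$, so that $2mL\le|a|\le3mL$. For $|t|\le RL$, \eqref{speed} gives $|X_2|+|y(X)|\le CL^2|\log L|$. By \eqref{speed}, \eqref{wmodel} and the scaling of $W$, Lemma~\ref{lem:robust} applies to $(\xi,\zeta)$. This proves (ii) for $|t|\le RL$.

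For $|t|\ge RL$ we argue as in (i), with $t_0=0$ for negative times and $t_0=T_n$ for positive times. If $Y$ never reaches $r^2$ between $t_0$ and $t$, we take $t_1=t_0$ in \eqref{barrier}. Since $r(t_0)\le5mL$, we get $Y(t)\ge\frac14c_W|t|^{5/2}$ in every case. \qed

\subsection{Crossings and gratings (proof of Proposition~\ref{prop:amp})}\

Write $X=X(\cdot,a)$ and $h=y(X')-y(X)$, so that $h=D_2+O(L|D_1|)$. Let $\tau_k^-\le\tau_k^+$ be the times at which the two particles make their $k$-th crossing. Let $\Delta(t)=(\tilde v-v)(t,X')$ in the first case of the proposition, and $\Delta=0$ in the second. While the particles are on the same side, \eqref{loglip} gives
\begin{equation}\label{gronwall}
|\dot D|\le C|\log L|\,|D|+|\Delta|+CL^{20}.
\end{equation}
We prove by induction on $k\le j$ that
\begin{equation}\label{induction}
h(\tau_k^-)\asymp L^{3/2}d_k,\qquad\sup_{[0,\tau_k^-]}|D|=o(d_k).
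\end{equation}

\medskip
{\bf Step 1: the initial flight.} By (B2) and (B3), $\int_0^{2L}|\Delta|\le CL\delta$, and the interval $[0,L^{3/2}]$ contributes only $o(L\delta)$. Since $L|\log L|\to0$, \eqref{gronwall} gives $|D|\le CL\delta$ on $[0,\tau_1^-]$. The modulus of continuity of $w$ then yields
\[
h(\tau_1^-)=h(0)+\int_0^{\tau_1^-}\Delta\cdot\na y(X')\,dt+o(L\delta).
\]
In the first case $h(0)=0$, and the integrand lies between $c_0\delta/2$ and $2\delta$ for $t\ge L^{3/2}$, by (B3). In the second case $h(0)=L\delta$ and $\Delta=0$. So $h(\tau_1^-)\asymp L\delta=L^{3/2}d_1$, which is \eqref{induction} for $k=1$.

\medskip
{\bf Step 2: a crossing.} Assume \eqref{induction}. At time $\tau_k^-$ one particle is on $\Gamma$, and the other is at height $\pm h(\tau_k^-)$. Both have normal speed between $\frac12L^{3/2}$ and $2L^{3/2}$ on $[\tau_k^-,\tau_k^+]$. Hence $\tau_k^+-\tau_k^-\asymp d_k$. Since $h(\tau_k^-)>0$, the particle $X'$ is above $\Gamma$ and $X$ is below $\Gamma$ during this interval, whatever the direction of the crossing. So $\dot D=2e_1+o(1)$ there, and
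\begin{equation}\label{aftercross}
\sup_{[0,\tau_k^+]}|D|\le Cd_k,\qquad D_1(\tau_k^+)\asymp d_k,\qquad|h(\tau_k^+)|\le CL^{3/2}d_k .
\end{equation}

\medskip
{\bf Step 3: a flight.} Let $I=[\tau_k^+,\tau_{k+1}^-]$, or $I=[\tau_m^+,T_n]$ if $k=m$. On $I$ we have $\Theta_n\le L^{-1/6}d_k$, so (B2) gives $|\Delta|\le CL^{3/8}d_k$. By \eqref{gronwall},
\[
|D(t)-D(\tau_k^+)|+|h(t)|\le CL|\log L|\,d_k\qquad(t\in I).
\]
We insert this in \eqref{wdiff} and integrate. With \eqref{aftercross}, we obtain
\begin{equation}\label{kick}
h(t)=\kappa D_1(\tau_k^+)\int_{\tau_k^+}^tS_n(t',X_1)\,dt'+O(L^{11/8}d_k).
\end{equation}
In particular $|h|\le CL^{4/3}d_k$ on $I$. As $2kL\in I$, this proves the proposition when $k=j$.

Suppose that $k<j$. On $I$ the quantity $X_1-(-1)^kt$ varies by $O(L^2|\log L|)=o(\lambda)$, and it stays within $L/100$ of $s_kL$. Since $a$ is in phase, the $k$-th term of $S_n(t,X_1)$ lies in $[\frac12,1]$. Among the other terms, only those with index $k\pm1$ can be non-zero. The argument of $\chi$ in these terms moves with speed $(2+o(1))/L$, so each of them is non-zero during a time at most $3L/100$. As $|I|\geq1.98L$, we conclude that $\int_IS_n\,dt\asymp L$. Now \eqref{kick} gives
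\[
h(\tau_{k+1}^-)\asymp L^{4/3}d_k=L^{3/2}d_{k+1},
\]
and $|D|\le Cd_k=o(d_{k+1})$. This is \eqref{induction} for $k+1$. \qed

\subsection{The particles in phase (proof of Proposition~\ref{prop:mass})}\

The upper bound on $\int\theta_n$ is the area of $Q_n$. For the lower bound, take a vertical segment across the box where $\psi_n=1$, and on it a maximal arithmetic progression with step $L\delta e_2$. The progression has $\asymp L/d_1$ points. A \emph{run} is a set of consecutive points of this progression.

Let $J$ be a run whose points are in phase on the flights $1,\dots,k-1$, and assume that $\#J\ge cL^{-1/6}\lambda/d_k$. By the second case of Proposition~\ref{prop:amp}, $\phi_k$ increases along $J$ by steps $\asymp d_k/\lambda=o(1)$. Its total increase is $\asymp\#J\,d_k/\lambda$, which is large. Each complete passage of $\phi_k$ through an interval $[-\frac12,\frac12]+2\pi i$, $i\in\Z$, gives a run with $\asymp\lambda/d_k=L^{-1/6}\lambda/d_{k+1}$ points. On these runs $4\cos\phi_k-3\ge\frac12$, and together they contain a fixed fraction of the points of $J$.

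The whole progression satisfies the assumption for $k=1$. After $m-1$ iterations, we find that $\theta_n\ge2^{-m}$ at a fixed fraction of its points. Averaging over the offset of the progression and over the segment gives $\int\theta_n\ge cL^{7/2}$.

Consider now two particles starting at $a,a'\in Q_n$. During a flight, Osgood's estimate turns a separation $\rho$ into at most $C\rho^{1-CL}$. During a crossing, the separation is multiplied by at most $CL^{-3/2}$, as in Step 2 above. Hence $|\theta_n(a)-\theta_n(a')|\le L^{-2m}|a-a'|^{1/2}$, and the cut-off $\psi_n$ extends this bound to the whole plane. We conclude by interpolation with $0\le\theta_n\le1$. \qed

\section{Self-consistent evolution}\label{sec:fixed}

We now associate to each pair in $\mathcal C$ a vorticity $\om_*$ at time $0$. We transport it by the two flows, and we show that the two induced velocities form a new pair in $\mathcal C$.

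\subsection{The vorticity at the time of the collision}\label{sec:vort}\

Fix $(v,\tilde v)\in\mathcal C$, with flows $X,\tilde X$, and let $u_0=b+v(0,\cdot)=b+\tilde v(0,\cdot)$. We set
\[
\om_*=\om^\flat+\om^\sharp+\sum_{\ell\in\Lambda^\Z,\ \ell\le\ell_1}\om_\ell^s+\sum_{n\ge n_0}(\om_n^g+\om_n^p).
\]
The \emph{steering pieces} are $\om_\ell^s(a)=\ell^{1/2}\Omega(a/\ell)$. The \emph{gratings} are
\[
\om_n^g(a)=\kappa\cos\frac{a_1}\lambda\sum_{k=1}^{m-1}\chi\Big(\frac{a_1}L-s_k\Big)\rho\Big(\frac{(-1)^ka_2}\lambda\Big),
\]
where $\rho\in C_c^\infty(1,2)$ and $\int e^{-s}\rho(s)\,ds=2$. The \emph{probes} are $\om_n^p=A_n\theta_n$, where $A_n$ is determined by
\begin{equation}\label{tuning}
\int\om_n^p(a)\,(\tilde X_1-X_1)(T_n,a)\,da=2\pi L_n^{15/2}.
\end{equation}
By Propositions~\ref{prop:amp} and~\ref{prop:mass}, and because $d_m=L^3$, we have $A_n\asymp L_n$. The sizes of the pieces are thus:
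\begin{equation}\label{sizes}
\begin{array}{c|ccc}
&\om_\ell^s&\om_n^g&\om_n^p\\ \hline
L^\infty\text{ norm}&O(\ell^{1/2})&O(L^{1/3})&O(L)\\
L^1\text{ norm}&O(\ell^{5/2})&O(L^{17/6})&O(L^{9/2})
\end{array}
\end{equation}
Each piece has a \emph{scale}, $\ell$ or $L$, which is comparable to $|a|$ on its support.

The two \emph{corrections} $\om^\flat$ and $\om^\sharp$ serve to impose
\begin{equation}\label{jets}
\int K(-a)\om_*\,da=v^*,\quad\int\pd_1K_2(-a)\om_*\,da=-\beta,\quad\int u_0(a)\cdot\na K_2(-a)\om_*\,da=0.
\end{equation}
First fix a smooth $\om^\flat$, supported in $P$, with $\int K(-a)\om^\flat=v^*$. Take $M_0=C(\|\om^\flat\|_{L^\infty}+2)$, with $C$ large enough for \eqref{K1} and for the non-emptiness of $\mathcal C$.

The four functions $K_1(-a)$, $K_2(-a)$, $\pd_1K_2(-a)$ and $\sgn(a_2)\pd_1K_2(-a)$ are linearly independent on $\{a_2\ne0\}$. Let $\varphi_1,\dots,\varphi_4\in C_c^\infty(\{a_2\neq0\})$ be a dual family. We look for $\om^\sharp=\sum c_i\varphi_i(a/\ell_0)$. After dividing the first (vector) equation by $\ell_0$, \eqref{jets} is a linear system for the $c_i$. By \eqref{speed}, its matrix tends to the identity as $\ell_0\to0$, for any fixed $M$. The contribution of $\om^\flat$ to the right-hand side is bounded in terms of $M_0$, since it cancels $v^*$ in the first equation. By \eqref{sizes}, the remaining pieces contribute at most $1$, and their sum is bounded by $1$, once $\ell_1$ is small and $n_0$ is large. Hence
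\[
\max|c_i|+\|\om_*\|_{L^\infty}\le C(M_0),
\]
with a constant independent of $M$, $\ell_0$ and $\ell_1$.

We can now fix $M$, large compared with $C(M_0)$, and then $\ell_0$ and $\ell_1$. We take them so small that $\|\om^\sharp\|_{L^1}\|\om^\sharp\|_{L^\infty}\le1$, and that $\om^\sharp$ and the $\om^s_\ell$ are supported in $P\cap\{a_2\,y(a)>0\}$. The gratings are supported in this set too, because $\lambda\gg L^2$.

By Proposition~\ref{prop:itin}, both flows are defined on the supports of all the pieces. We put
\[
V(t,x)=\int K(x-X(t,a))\om_*(a)\,da,\qquad\tilde V(t,x)=\int K(x-\tilde X(t,a))\om_*(a)\,da .
\]

\begin{proposition}\label{prop:inv}
The pair $(V,\tilde V)$ belongs to $\mathcal C$.
\end{proposition}

The two fields are divergence free and coincide for $t\le0$. Condition (A1) follows from \eqref{jets}, \eqref{K1} and \eqref{K3}, by the choice of $M_0$ and $M$. The other conditions are checked in the next two subsections.

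\subsection{Velocity estimates}\

We prove (A2) and (A3) for $V$. The proof for $\tilde V$ is identical.

\medskip
{\bf Step 1: the normal velocity.} Let $r=|t|+|s|$. By \eqref{jets},
\[
V_2(t,se_1)-v_2^*+\beta s=N[\om_*],
\]
where
\[
N[f]=\int\Big(K_2(se_1-X(t,a))-K_2(-a)-\na K_2(-a)\cdot(se_1-tu_0(a))\Big)f(a)\,da .
\]
Let $f$ be a piece of scale $\ell$, and let $c_1$ be a small constant. If $r\le c_1\ell$, its particles have not crossed $\Gamma$, and $X=a+tu_0(a)+O(r\varpi(r))$ by (A1). Taylor's formula gives
\begin{equation}\label{far}
|N[f]|\le C\|f\|_{L^1}\big(r^2\ell^{-3}+r\varpi(r)\ell^{-2}\big).
\end{equation}
If $r\ge c_1\ell$, then \eqref{K1} gives
\begin{equation}\label{near}
|N[f]|\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}+C\|f\|_{L^1}\,r\ell^{-2}.
\end{equation}
It follows that the corrections contribute $O(r\varpi(r))$ and, by \eqref{sizes}, that the gratings and probes together contribute $O(r^{19/12})$.

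For a steering piece, let $N^0_\ell$ be the value of $N[\om^s_\ell]$ when $X$ is replaced by $a\pm te_1$ and $u_0$ by $\pm e_1$, where $\pm=\sgn a_2$. By Lemma~\ref{lem:runge},
\[
\sum_{\ell\in\Lambda^\Z}N_\ell^0=\mathcal S[f^+](s-t)+\mathcal S[f^-](s+t)
\]
is within $\frac\eta2r^{3/2}$ of $W(t,s)$. Let $H$ be large. The bounds \eqref{far} and \eqref{near} show that the scales $\ell\notin[r/H,Hr]$ contribute at most $CH^{-1/2}r^{3/2}+Cr\varpi(r)$ to $\sum N[\om_\ell^s]$, and the same holds for $\sum N^0_\ell$.

For $\ell\in[r/H,Hr]$, \eqref{speed} gives $X=a\pm te_1+O_H(r\varpi(r))$ and $u_0=\pm e_1+O_H(\varpi(r))$. The points $a\pm te_1$ are at distance at least $c\ell$ from the horizontal axis. Therefore $N[\om^s_\ell]-N_\ell^0=O_H(r^{3/2}\varpi(r))$. Choosing $H$ large and then $r_0$ small, we obtain (A2).

\medskip
{\bf Step 2: the gratings.} Let $(t,x)\in Z_n$ and $|z|\le L^2$. By \eqref{jets}, the quantity $V_2(t,x+ze_1)-V_2(t,x)+\beta z$ is the sum over all the pieces $f$ of
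\[
\int\Big(K_2(x+ze_1-X)-K_2(x-X)-z\,\pd_1K_2(-a)\Big)f\,da .
\]
Fix a large constant $H$. A piece of scale $\ell\ge HL$ contributes at most $C\|f\|_{L^1}L\ell^{-3}|z|$. These terms, together with the corrections, add up to $O(L^{1/2}|z|)$.

For the pieces of scale less than $HL$, the terms containing $\pd_1K_2(-a)$ also add up to $O(L^{1/2}|z|)$. Apart from $\om_n^g$, the sum of these pieces is $O(L^{1/2})$ in $L^\infty$, because $L_{n+1}^{1/3}=L^{2/3}$. By \eqref{K3}, it contributes $O(L^{1/2}\varpi(|z|))$.

It remains to compute $\int\pd_1K_2(x'-X)\om_n^g\,da$ for $x'$ between $x$ and $x+ze_1$. On the $k$-th part of the grating, \eqref{speed} gives
\[
x'-X=\sigma e_1-a+O(L^{7/4}),\qquad\sigma=x_1-(-1)^kt,
\]
while $|a_2|\ge\lambda$. Dropping the error costs $C\kappa L^{7/4}/\lambda$. Replacing $\chi(a_1/L-s_k)$ by $\chi(\sigma/L-s_k)$ then costs $C\kappa|\log L|\lambda/L$. Finally,
\[
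\int_\R\pd_1K_2(\sigma e_1-a)\cos\frac{a_1}\lambda\,da_1=\frac{e^{-|a_2|/\lambda}}{2\lambda}\cos\frac\sigma\lambda .
\]
By the normalization of $\rho$, the integral equals $\kappa S_n(t,x_1)+O(L^{1/2})$. In view of \eqref{loglip}, we have proved (A3).

\subsection{The difference of the velocities}\

Fix $n$ and $t\in[0,T_n]$. Write $D=\tilde X-X$ and $q=q_n(t)$, and note that $q/L^2=\delta+L^{5/2}\Theta_n(t)$.

\medskip
{\bf Step 1: displacements.} Let $f$ be a piece whose particles do not cross $\Gamma$ during $[t_0,t]$, for either flow. Then \eqref{gronwall} holds for each of them. We integrate it against $|f|$, and we use (B1), the monotonicity of $q_n$ and the fact that $\tilde X$ preserves area. This gives
\begin{equation}\label{L1}
\int|f|\,|D(t)-D(t_0)|\le CL|\log L|\int|f|\,|D(t_0)|+C\|f\|_{L^\infty}L^{7/8}q .
\end{equation}
We apply this with $t_0=0$ to the pieces supported in $P$ and to the probes with index $j<n$. For a probe with index $j>n$, Proposition~\ref{prop:amp} gives $\int\om_j^p|D|\le CL_j^{15/2}$ up to time $T_j$, and we apply \eqref{L1} afterwards with $t_0=T_j$.

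Let $\om^r$ be the sum of all the pieces other than $\om_n^g$, $\om_n^p$ and $\om_{n+1}^p$. Since $L_{n+1}^{15/2}=L^{15}$, we obtain
\begin{equation}\label{budget}
\int|\om^r||D|\le CL^{7/8}q,\qquad\int|\om_n^g||D|\le C\kappa L^{7/8}q,\qquad\int\om_{n+1}^p|D|\le Cq .
\end{equation}
For $t\ge T_{n+1}$, \eqref{tuning}, \eqref{L1} and the bound on $D_2$ in Proposition~\ref{prop:amp} give more precisely
\begin{equation}\label{dipole}
\int\om_{n+1}^pD\,da=2\pi L^{15}e_1+o(q).
\end{equation}
For the $n$-th probe, Proposition~\ref{prop:amp} gives $|D|\le C\Theta_n(t)$ where $\theta_n>0$. Altogether $\int|\om_*||D|\le Cq$. By \eqref{K2} and \eqref{loglip}, $\|\tilde V-V\|_{L^1(B)}\le C|\log L|\,q$, which proves (B1).

\medskip
{\bf Step 2: the field in $Z_n$.} Let $(t,x)\in Z_n$. For both flows, the particles of $\om^r$ and of $\om_{n+1}^p$ are at distance at least $cL$ from $x$. Indeed, by \eqref{speed}, those of scale much smaller than $L$ satisfy $X_1\le t+L/2$. Those of scale much larger than $L$ are still far from the origin. The others belong to steering pieces and satisfy $|X_2|\ge cL$. The particles of $\om_n^g$ are at distance at least $\lambda/2$ from $x$.

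By \eqref{K1} and \eqref{budget}, the contribution of $\om^r+\om_n^g$ to $\tilde V-V$ is at most
\[
C\big(L^{7/8}L^{-2}+\kappa L^{7/8}\lambda^{-2}\big)q\le CL^{5/24}\,q/L^2 .
\]
By \eqref{K3}, that of $\om_n^p$ is at most $CL|\log L|\,\Theta_n(t)$. That of $\om_{n+1}^p$ is at most $Cq/L^2$. These three bounds imply (B2).

Suppose finally that $L^{3/2}\le t\le2L$. Then $t\ge T_{n+1}$, $\Theta_n=L^{-1/2}\delta$ and $q\le2L^{15}$, so the first two contributions are $o(\delta)$. The particles of $\om_{n+1}^p$ are above $\Gamma$, at $te_1+o(L)$. By \eqref{dipole}, their contribution is
\[
-2\pi L^{15}\,\pd_1K\big((x_1-t)e_1\big)+o(\delta)=\frac{L^{15}}{(x_1-t)^2}\,e_2+o(\delta).
\]
This proves (B3), and completes the proof of Proposition~\ref{prop:inv}. \qed

\subsection{The fixed point (proof of Theorem~\ref{main})}\

The map $(v,\tilde v)\mapsto(V,\tilde V)$ is continuous on $\mathcal C$. Indeed, along a convergent sequence of pairs, the trajectories starting in $P\cup\bigcup Q_n$ converge, by Lemma~\ref{lem:traj}. Hence each $\theta_n$ converges pointwise. By dominated convergence, so do the $A_n$ and the $c_i$. The transported vorticities are uniformly bounded, and they converge weakly at each time. So $V$ and $\tilde V$ converge pointwise, and uniformly by (A1).

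By Schauder's theorem there is a pair with $(V,\tilde V)=(v,\tilde v)$. Define $\om(t)$ and $\tilde\om(t)$ as the push-forwards of $\om_*$ by $X(t,\cdot)$ and $\tilde X(t,\cdot)$. They are bounded and supported in $B$, where $v=K*\om$ and $\tilde v=K*\tilde\om$. Differentiating $\int\varphi(t,X(t,a))\om_*(a)\,da$ for a test function $\varphi$, we see that $\om$ solves the equations in \eqref{system} on $[-T,T]$, and so does $\tilde\om$. The two solutions coincide for $t\le0$. By (B3), they differ at every time $L_n$.

By Proposition~\ref{prop:itin}, the support of $\om(t)$ is at positive distance from $\Gamma$ for $t<0$. Each piece of $\om_*$ is supported away from $\Gamma$, and the pieces accumulate only at the origin. The probes are non-zero and their supports do not meet $P$. Hence $\supp\om_*\cap\Gamma=\{0\}$.

In $C^{1/(8m)}$, the norms of $\om_\ell^s$, $\om_n^g$ and $\om_n^p$ are $O(\ell^{1/4})$, $O(L_n^{1/4})$ and $O(L_n^{1/2})$, by Proposition~\ref{prop:mass} for the last one. So the parts of $\om_*$ above and below $\Gamma$ both belong to this space. For negative times they are transported by the log-Lipschitz fields $u^+$ and $u^-$, whose flows and inverse flows are $C^{1/2}$ since $T$ is small. Thus $\om_0:=\om(-T)$ belongs to $C^{1/(16m)}\subset C^\alpha$.

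We translate time by $T$, and continue both solutions beyond $2T$ by \cite[Theorem 1.1]{LLL}. Assertion (c) follows from Lemma~\ref{lem:traj} and Proposition~\ref{prop:itin}. \qed

\section{Flows around small disks}\label{sec:disks}

We prove Theorem~\ref{disks}, keeping the collision at time $0$. Choose centers $z_i^k$ in a fixed ball, and circulations, with $\sum_i\gamma_i^k\delta_{z_i^k}\rightharpoonup\mu$. We use the following form of the result of \cite{LLL}; see Theorem 1.1, Section 3.4, and Propositions 4.1 and 4.2 with their proofs.

\smallskip
\emph{Given $A>0$, there are radii $\varepsilon_k\to0$ with this property. Consider smooth initial vorticities which have a common compact support, are bounded by $A$ in $L^1\cap L^\infty$, and converge weak-$*$. Then the velocities of the Euler flows outside the disks, extended by zero, are bounded in $L^\infty_tL^1_{\rm loc}$. A subsequence of these flows converges to a weak solution of \eqref{system}, strongly in $L^1_{\rm loc}$ for the velocities, and weakly at each time for the vorticities.}
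\smallskip

The same radii serve for the opposite circulations, hence for the backward evolution. We take $A=4\|\om_*\|_{L^1\cap L^\infty}$.

\subsection{Approximation of the two solutions}\

Let $(u^k,\om^k)$ be the Euler flow outside the disks whose vorticity at the \emph{final} time $T$ is a mollification of $\om(T)$, with mollification parameter tending to $0$. It exists for all times \cite{Kik}. Outside a fixed ball, $u^k-K*\om^k$ is harmonic and vanishes at infinity. Its local $L^1$ bound and the maximum principle show that $u^k$ is uniformly bounded outside a larger ball. So the $\om^k(t)$, $0\le t\le T$, have a common compact support.

A subsequence converges to a solution $\om'$ of \eqref{system} on $[0,T]$, with $\om'(T)=\om(T)$. We claim that $\om'=\om$.

The positive and negative parts of $\om^k$ are transported by $u^k$. After a further extraction, we thus have $\om'=\rho_+-\rho_-$, where $\rho_\pm\ge0$ are bounded solutions of the continuity equation for $u'=b+K*\om'$, and $\rho_\pm(T)=\om(T)_\pm$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\rho_\pm(t)$ are the time marginals of measures $\pi_\pm$ carried by integral curves $\Xi$ of $u'$. Since $\rho_\pm$ are bounded, almost every curve spends zero time on $\Gamma$. To such a curve we associate the trajectory $X=X(\cdot,a)$ with $X(T)=\Xi(T)$, and we set
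\[
\mathcal D(t)=\operatorname*{ess\,sup}_{\Xi}\ \sup_{[t,T]}|\Xi-X| .
\]
We argue backward from $T$, as long as $\mathcal D$ is small, so that all the curves stay in $B$. By \eqref{K3}, $|u'-u|\le C\varpi(\mathcal D)$ in $B$. Since $w$ has modulus $C\varpi$ across $\Gamma$, we get on $[t,T]$
\[
|y(\Xi)-y(X)|\le I(t):=C\int_t^T\varpi(\mathcal D(t'))\,dt' .
\]
The two curves can therefore be on opposite sides only when $|y(X)|\le I(t)$.

Fix $\tau>0$. By Proposition~\ref{prop:itin}, during $[\tau,T]$ only finitely many probes come close to $\Gamma$, and they cross it transversally. Hence
\[
\big|\{t\in[\tau,T]:\ |y(X(t,a))|\le\epsilon\}\big|\le C_\tau\epsilon
\]
for all $\epsilon>0$, uniformly in $a$. When $\Xi$ and $X$ are on the same side, their velocities differ by at most $C\varpi(\mathcal D)$. When they are not, the difference is bounded. It follows that $\mathcal D(t)\le C_\tau I(t)$ for $t\ge\tau$, and $\mathcal D=0$ by Osgood's lemma. So $\om'=\om$ on $(0,T]$, and at $t=0$ by weak continuity.

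Consequently the whole sequence $\om^k$ converges to $\om$, and $\om^k(0)\rightharpoonup\om_*$. We may extend $\om^k(0)$ smoothly inside the disks while at most doubling its norms. The same argument gives flows $\tilde\om^k$ which converge to $\tilde\om$.

\subsection{A continuum of limits}\

Choose $t_1\in(0,T)$ and a test function $\varphi$ with $\int\om(t_1)\varphi<\int\tilde\om(t_1)\varphi$, and let $c$ lie strictly between these two numbers. For fixed $k$, the smooth Euler flow $\om^{k,\vartheta}$ with initial vorticity $(1-\vartheta)\om^k(0)+\vartheta\tilde\om^k(0)$ depends continuously on $\vartheta\in[0,1]$. For large $k$ there is therefore $\vartheta_k$ such that $\int\om^{k,\vartheta_k}(t_1)\varphi=c$.

These initial vorticities converge weak-$*$ to $\om_*$. A subsequence of the flows thus converges to a solution of \eqref{system} with initial vorticity $\om_*$, whose integral against $\varphi$ at time $t_1$ equals $c$. Different values of $c$ give different solutions. This ends the proof of Theorem~\ref{disks}. \qed

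\section{Final remarks and comments}\label{sec:final}

\subsection{The non-uniqueness is nonlinear}\

In the disk $B$, which contains all the vorticity during the construction, both velocities are bounded and of bounded variation. By Ambrosio's theorem \cite{Amb}, the linear transport equation associated with either of them is well posed there. The two solutions are Lagrangian and conserve the distribution function of the vorticity on the interval of Theorem~\ref{main}(c). No criterion based on renormalization or on conservation of $L^p$ norms can therefore separate them.

\subsection{The role of tangency}\

The argument of Section~\ref{sec:disks} shows that uniformly transversal crossings are compatible with Yudovich's method. Our solutions branch at a point where the normal velocity vanishes together with its first derivatives along the sheet and in time. This is the purpose of \eqref{jets}. The required degeneracy is produced by the vorticity of the fluid, which is why no geometric assumption on the sheet is needed.

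\subsection{Regularity and size of the data}\

We have not optimized the number of crossings or the exponent $\alpha$. The probes oscillate rapidly at the time of the collision, and the method does not give smooth initial vorticity. Whether uniqueness can be lost from data in $C_c^\infty$ is not decided here. Our initial vorticity is not small either, since it has to cancel the normal velocity of the sheet at one point. Finally, the construction uses the jump of the tangential velocity along an arc, and says nothing about finitely many Dirac masses.

\end{document}
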